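\documentclass[11pt]{amsart}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{defin}[theorem]{Definition}

\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gap}{gap}
\newcommand{\rf}[2]{\langle #1,#2\rangle}

\title{An Elementary Bijection for Balanced Shifted Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gao, Gao and Gao proved that every shifted shape has as many balanced tableaux as standard ones. We give a short bijective proof that starts from the definitions and needs neither an insertion algorithm nor padding to a larger shape.
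\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Edelman and Greene \cite{EG} discovered balanced tableaux while studying Stanley's enumeration of reduced words \cite{Stanley}, and proved that a Young diagram has equally many balanced and standard fillings. Fomin, Greene, Reiner and Shimozono \cite{FGRS}, and later Viard \cite{Viard1}, gave other proofs by matching balanced tableaux with the reduced words of a vexillary permutation. Gao, Gao and Gao \cite{GGG} found the right notion of balance for shifted shapes (Definition~\ref{def:balanced}) and established the following result.

\begin{theorem}[Theorem~1.1, \cite{GGG}]\label{thm:main}
For every strict partition $\lambda$, the set $\BS(\lambda)$ of balanced shifted tableaux and the set $\SYT(\lambda)$ of standard shifted tableaux have the same size.
\end{theorem}

The proof in \cite{GGG}, which is the only one we are aware of, first treats trapezoids. That case uses the characterization of reflection orders, Kra\'skiewicz's insertion \cite{K}, and the classification of vexillary signed permutations by Billey and Lam \cite{BL}. A general shape is then padded to a trapezoid, and the padding is followed through each of the bijections.

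We give a proof that needs none of these ingredients. It consists of three explicit bijections
\[
\BS(\lambda)\longleftrightarrow\Red(w^\lambda)\longleftrightarrow\Red(u^\lambda)\longleftrightarrow\SYT(\lambda),
\]
where the signed permutations $w^\lambda$ and $u^\lambda$ are encoded by the same list of integers, in increasing and in decreasing order respectively. The first bijection comes from one counting identity for hooks. The second sorts the list, and each exchange is carried out by a pair of involutions. The third is immediate.

Several of the ideas come from earlier work. A bijection between $\BS(\lambda)$ and $\Red(w^\lambda)$ is obtained in \cite{GGG} through padding, and for trapezoids our labeling of the boxes is theirs. Labeling an arbitrary shape directly by inversions follows the type $A$ strategy of \cite{FGRS}. Keeping track of how many smaller entries each hook still needs is Viard's device \cite{Viard1,Viard2}. The pair of involutions is Little's bump \cite{Little}, in the signed form due to Billey, Hamaker, Roberts and Young \cite{BHRY}, phrased with marked words as in \cite{LamShim}. It realizes the transition equations of Lascoux and Sch\"utzenberger \cite{LS} and Billey \cite{Billey}, and we prove the one case that we need. The third bijection is classical (see for example \cite{BH}). Our contributions are the direct argument for all shifted shapes in Section~\ref{sec:balanced} and the sorting procedure in Section~\ref{sec:bump}, for which this one case suffices. No result of the papers above is assumed.

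Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:balanced}, \ref{sec:bump} and~\ref{sec:standard} construct the three bijections in order, and a complete example closes the paper.

\section{Definitions and Preliminaries}\label{sec:prelim}
\subsection{Shifted shapes and balanced tableaux}
Write $\bar i=-i$. Fix a strict partition $\lambda=(\lambda_1>\cdots>\lambda_d>0)$ of $N$, and put $\mu_k=\lambda_{d+1-k}-k$, so that $0\le\mu_1\le\cdots\le\mu_d$. The \emph{shifted shape} of $\lambda$ is the set of boxes
\[
\{(k,j)\mid 1\le k\le d,\ -k<j\le\mu_k\}.
\]
Columns $j$ are numbered from left to right as in \cite{GGG}. Rows $k$ are numbered \emph{from the bottom}, so our row $k$ is row $d+1-k$ there. A \emph{tableau} is a bijective filling of the boxes with $1,\ldots,N$. It is \emph{standard} if its entries increase rightwards along rows and downwards along columns.

The \emph{arm} of a box $(k,j)$ consists of the boxes to its right in row $k$. Its \emph{leg} consists of the boxes below it in column $j$ and, if $j=\bar l<0$, also of all boxes of row $l$, with $(l,0)$ taken twice. A box, its arm and its leg form its \emph{extended hook}. Boxes and entries of a leg or an extended hook are always counted with multiplicity. Set
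\[
\rk(k,j)=\begin{cases}
\mu_k-j+1&\text{if }j\ge0,\\
\mu_k+\mu_l+2&\text{if }j=\bar l<0.
\end{cases}
\]

\begin{defin}[\cite{GGG}]\label{def:balanced}
A tableau $B$ is \emph{balanced} if, for every box $\beta$, the entry $B(\beta)$ is the $\rk(\beta)$-th largest in the extended hook of $\beta$.
\end{defin}

It is more convenient to count smaller entries. For $l>0$, the extended hook of $(k,\bar l)$ has size $1+(\mu_k+l)+(k-l-1)+(\mu_l+l+1)$. Hence $B$ is balanced if and only if the extended hook of each box $\beta$ has exactly $\theta(\beta)$ entries smaller than $B(\beta)$, where
\[
\theta(k,j)=\begin{cases}
\text{the size of the leg of }(k,j)&\text{if }j\ge0,\\
k+l-1&\text{if }j=\bar l<0.
\end{cases}
\]

\begin{ex}\label{ex:B}
We borrow a running example from \cite{GGG}. For $\lambda=(6,2,1)$ we have $\mu=(0,0,3)$, and the tableau
\[
\ytableausetup{boxsize=1.4em,centertableaux}
B=\begin{ytableau}
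6&3&4&1&5&9\\
\none&7&8\\
\none&\none&2
\end{ytableau}
\]
is balanced. For instance, the box $(3,\bar1)$ contains $3$, its arm contains $4,1,5,9$, and its leg contains $7,2,2$. Exactly $\theta(3,\bar1)=3$ of these entries are smaller than $3$.
\end{ex}

\subsection{Signed permutations and reduced words}
A \emph{signed permutation} is a permutation $v$ of $\mathbb Z$ that moves finitely many integers and satisfies $v(-i)=-v(i)$. We picture it as the sequence of \emph{values}
\[
\ldots,\ v(\bar2),\ v(\bar1),\ 0,\ v(1),\ v(2),\ \ldots,
\]
and the words ``precedes'', ``follows'', ``between'' and ``adjacent'' refer to positions in this whole sequence. The \emph{right half} $v(1)v(2)\cdots$ determines $v$.

For distinct nonzero $a,b$, the \emph{reflection} $\rf ab=\rf ba=\rf{\bar a}{\bar b}$ is the signed permutation that exchanges $a$ with $b$ and $\bar a$ with $\bar b$. We also set $\rf a0=\rf0a=\rf a{\bar a}$. For $a<b$, call $\rf ab$ an \emph{inversion} of $v$ if $b$ precedes $a$ in $v$. By the symmetry of $v$, this does not depend on the pair used to name the reflection. The set $\Inv(v)$ of inversions determines $v$.

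Let $s_i=\rf i{i+1}$ for $i\ge0$. A \emph{word} $i_1\cdots i_n$ for $s_{i_1}\cdots s_{i_n}$ is viewed as a walk from the identity with \emph{steps} $v\to vs_i$. We have $vs_i=tv$ for $t=\rf{v(i)}{v(i+1)}$, and we say that the step \emph{crosses} $t$. It reverses the order of two values $a,b$ exactly when $\rf ab=t$, so it adds $t$ to the inversion set or removes it.

Every $v$ other than the identity has a \emph{descent}, that is, an index $i\ge0$ with $v(i)>v(i+1)$. It follows that the shortest words for $v$ have length $\ell(v)=|\Inv(v)|$. They are called \emph{reduced}, and they form the set $\Red(v)$. A reduced word for $v$ crosses each inversion of $v$ once and crosses nothing else.

\begin{defin}\label{def:w}
Let $m=(m_1,\ldots,m_d)$ be a list of nonnegative integers. Start with the sequence $d+1,d+2,\ldots$ and, for $k=1,\ldots,d$ in turn, insert $\bar k$ after the first $m_k$ terms. The result is the right half of a signed permutation $w(m)$. Set
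\[
w^\lambda=w(\mu_1,\ldots,\mu_d),\qquad u^\lambda=w(\mu_d,\ldots,\mu_1).
\]
\end{defin}

Equivalently, within the right half of $w(m)$ the positive values increase, and exactly $m_k$ larger values precede $\bar k$. For $\lambda=(6,2,1)$, the right halves of $w^\lambda$ and $u^\lambda$ are $\bar2\bar14\bar35\cdots$ and $\bar3\bar2456\bar17\cdots$.

\begin{lemma}\label{lem:inv}
The inversions of $w(m)$, each listed once, are the reflections $\rf{\bar k}b$ where $1\le k\le d$ and either $0\le b<k$, or $b$ is one of the $m_k$ larger values preceding $\bar k$ in the right half. In particular, $\ell(w(m))=\sum_k(m_k+k)$.
\end{lemma}
\begin{proof}
The inverted pairs inside the right half give the second family, and those inside the left half are their mirror images. Up to mirror image, the other inverted pairs are $\bar k,b$ with $1\le k\le d$ and $0\le b\le d$. They give the first family, because $\rf{\bar k}b=\rf{\bar b}k$ and $\rf{\bar k}k=\rf{\bar k}0$.
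\end{proof}

\section{Bijection between \texorpdfstring{$\BS(\lambda)$ and $\Red(w^\lambda)$}{BS and Red(w)} via gaps}\label{sec:balanced}
In this section $w=w^\lambda$. Define
\[
c_j=-j\quad(-d\le j\le0),\qquad c_j=w(j)\quad(j>0).
\]
Every integer that is at least $\bar d$ equals $c_j$ for exactly one $j$. Since $\mu$ is weakly increasing, the insertions that come after $\bar k$ do not disturb the first $\mu_k$ terms. Therefore, for $1\le k\le d$ and $j>-k$,
\begin{equation}\label{eq:box}
(k,j)\text{ is a box}\iff c_j\text{ is larger than $\bar k$ and precedes it in }w.
\end{equation}
Give the box $(k,j)$ the \emph{label} $\rf{\bar k}{c_j}$. By Lemma~\ref{lem:inv}, this is a bijection from the boxes to $\Inv(w)$.

\begin{ex}\label{ex:labels}
For $\lambda=(6,2,1)$ the labels are
\[
\ytableausetup{boxsize=2.7em}
\begin{ytableau}
\rf{\bar3}2&\rf{\bar3}1&\rf{\bar3}0&\rf{\bar3}{\bar2}&\rf{\bar3}{\bar1}&\rf{\bar3}4\\
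\none&\rf{\bar2}1&\rf{\bar2}0\\
\none&\none&\rf{\bar1}0
\end{ytableau}
\]
\end{ex}

\begin{prop}\label{prop:balanced}
Given a reduced word for $w$, write $n$ in the box whose label is crossed by the $n$-th step. This defines a bijection $\Red(w)\to\BS(\lambda)$.
\end{prop}

The proof rests on one identity. Let $v$ be a signed permutation with $\Inv(v)\subseteq\Inv(w)$. Call a box \emph{filled} if its label lies in $\Inv(v)$, and \emph{empty} otherwise. Thus $\beta=(k,j)$ is empty exactly when $\bar k$ precedes $c_j$ in $v$. In that case, let $\gap(\beta)$ be the number of values between $\bar k$ and $c_j$ in $v$ that belong to
\[
U(\beta)=\{c_i\mid i>j,\ c_i>\bar k\}.
\]

\begin{lemma}\label{lem:gap}
The extended hook of an empty box $\beta$ has exactly $\theta(\beta)-\gap(\beta)$ filled boxes.
\end{lemma}
\begin{proof}
Let $\beta=(k,j)$ and $U=U(\beta)$. A value of $U$ that precedes $\bar k$ in $v$ also does so in $w$. By \eqref{eq:box}, such values correspond to the filled boxes of the arm. It therefore suffices to prove that
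\begin{equation}\label{eq:leg}
\#\{x\in U\mid x\text{ precedes }c_j\text{ in }v\}=\theta(\beta)-\#\{\text{filled boxes of the leg}\}.
\end{equation}

\emph{Case 1}: $j\ge0$. Every $x\in U$ follows $c_j$ in $w$. If $x>c_j$, it also follows $c_j$ in $v$. The values $x<c_j$ of $U$ are negative, and by \eqref{eq:box} they are the values $\bar r$ for which $(r,j)$ is in the leg. Such a value precedes $c_j$ in $v$ exactly when $(r,j)$ is empty. So both sides of \eqref{eq:leg} count the empty boxes of the leg.

\emph{Case 2}: $j=\bar l<0$. Here $c_j=l$, and $U$ consists of the $k+l-1=\theta(\beta)$ values $x$ with $\bar k<x<l$, together with all $h>d$. Each $h>d$ follows both $l$ and $k$ in $w$, hence also in $v$. A value $x$ with $\bar k<x<l$ follows $l$ in $v$ exactly when $\rf xl\in\Inv(v)$. Those reflections $\rf xl$ that lie in $\Inv(w)$ label the following boxes of the leg:
\begin{itemize}
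\item for $\bar k<x<\bar l$, the boxes below $\beta$;
\item for $x=\bar l$, the extra copy of $(l,0)$;
\item for $\bar l<x<l$, where $\rf xl=\rf{\bar l}{\bar x}$, the boxes $(l,i)$ with $c_i\le d$.
\end{itemize}
The other boxes of the leg have labels $\rf{\bar l}h$ with $h>d$. They are empty: in $v$, the value $\bar k$ precedes $l$, so by symmetry $\bar l$ precedes $k$, which precedes $h$. Thus the filled boxes of the leg correspond to the values $\bar k<x<l$ that follow $l$ in $v$, and \eqref{eq:leg} holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:balanced}]
Take a reduced word for $w$ and a box $\beta=(k,j)$, and let $v$ be the element reached just before the label of $\beta$ is crossed. Then $\bar k$ and $c_j$ are adjacent in $v$, so $\gap(\beta)=0$. By Lemma~\ref{lem:gap}, exactly $\theta(\beta)$ entries of the extended hook are smaller than the entry of $\beta$. Hence the tableau is balanced. The map is injective because a word is determined by the sequence of reflections it crosses.

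For surjectivity, let $B\in\BS(\lambda)$. We build its word one step at a time. Suppose we have reached an element $v$ whose inversions are the labels of the boxes containing $1,\ldots,n-1$, and let $\beta=(k,j)$ contain $n$. Since $B$ is balanced, Lemma~\ref{lem:gap} gives
\begin{enumerate}
\item[(a)] $\gap(\beta)=0$;
\item[(b)] $\gap(\gamma)>0$ for every empty box $\gamma\ne\beta$ whose extended hook contains $\beta$.
\end{enumerate}
For (b), note that $\beta$ and all filled boxes have entries smaller than $B(\gamma)$. We must show that $\bar k$ and $c_j$ are adjacent in $v$, for then the next step can cross the label of $\beta$. Suppose they are not.

\emph{Case 1}: some value between them is smaller than $\bar k$. Let $\bar r$ be the rightmost one. It follows $\bar k$ in $w$ too, so $k<r\le d$. Then $\gamma=(r,j)$ is an empty box above $\beta$. Any value between $\bar r$ and $c_j$ in $v$ is larger than $\bar k$, so by (a) it is not a $c_i$ with $i>j$. Hence $\gap(\gamma)=0$, contradicting (b).

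\emph{Case 2}: all values between them are larger than $\bar k$. By (a), the value immediately after $\bar k$ is $c_i$ for some $i<j$. We have $i\ne\bar k$, because $0$ separates $\bar k$ from $k$. If $i>\bar k$, let $\gamma=(k,i)$, whose arm contains $\beta$. If $i<\bar k$, put $r=c_i>k$ and let $\gamma=(r,\bar k)$, whose leg contains $\beta$; by symmetry, $k$ comes immediately after $\bar r$. Either way, the two values in the label of $\gamma$ are adjacent and in increasing order. So $\gamma$ is empty and $\gap(\gamma)=0$, contradicting (b).

After $N$ steps we have $\Inv(v)=\Inv(w)$, so we have built a reduced word for $w$ with tableau $B$.
\end{proof}

\section{Bijection between \texorpdfstring{$\Red(w^\lambda)$ and $\Red(u^\lambda)$}{Red(w) and Red(u)} via Little's bump}\label{sec:bump}
\begin{prop}\label{prop:sort}
There is an explicit bijection $\Red(w^\lambda)\to\Red(u^\lambda)$.
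\end{prop}

We obtain it by repeated use of the following case of the signed Little bump \cite{Little,BHRY}.

\begin{lemma}\label{lem:bump}
Let $v$ be a signed permutation and let $x<z<y$ be nonzero values such that
\begin{enumerate}
\item the values smaller than $z$ that precede $z$ appear in increasing order, ending with $x$;
\item the values larger than $z$ that follow $z$ appear in increasing order, starting with $y$;
\item both $\rf xzv$ and $\rf zyv$ have length $\ell(v)+1$.
\end{enumerate}
Then there is an explicit bijection $\Red(\rf xzv)\to\Red(\rf zyv)$.
\end{lemma}
\begin{proof}
A \emph{marked word} is obtained from a reduced word for $v$ by inserting, at any place, one marked step that moves the value $z$. Call it \emph{left} or \emph{right} according to the direction in which this step moves $z$. When $z$ is in position $\pm i$ with $i>0$, the steps that move it are $s_{i-1}$ and $s_i$, and they move it in opposite directions. Replacing one by the other is an involution, the \emph{flip}, which matches left marked words with right ones.

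Suppose that the marked step exchanges $z$ with $z'$, and let $t=\rf z{z'}$. Inserting or deleting a step that crosses $t$ multiplies all later elements of the walk on the left by $t$. This conjugates the later crossings by $t$, so it does not change which of the other steps cross $t$. In particular, the marked word is a word for $tv$.

\emph{Case 1}: $t\in\Inv(v)$. Exactly one unmarked step crosses $t$, so the word is not reduced. The order of $z$ and $z'$ changes only at that step and at the marked one, so the two steps move $z$ in opposite directions. Deleting the unmarked one leaves a word of length $\ell(v)$ for $t(tv)=v$. Hence moving the mark to it gives another marked word. This involution, the \emph{transfer}, matches the left and the right marked words of Case 1.

\emph{Case 2}: $t\notin\Inv(v)$. Suppose that $z'<z$. Then $z'$ precedes $z$ throughout the reduced word for $v$, so the marked word is left. If $z'\ne x$, then by (1) the values $z'<x<z$ appear in this order in $v$, and hence throughout the reduced word. No single step could then exchange $z'$ with $z$. So $z'=x$, and by (3) the marked word is a reduced word for $\rf xzv$. Conversely, a reduced word for $\rf xzv$ crosses its inversion $\rf xz$ exactly once, and deleting that step leaves a reduced word for $v$. The same argument applies to $z'>z$, with (2) in place of (1). Thus the left marked words of Case 2 are identified with $\Red(\rf xzv)$, and the right ones with $\Red(\rf zyv)$.

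There are finitely many marked words. The flip shows that there are as many left ones as right ones, and the transfer shows the same within Case 1. So the same holds within Case 2. For a bijection, start from a word in $\Red(\rf xzv)$ and flip; as long as the result is not reduced, transfer and flip again. In the graph whose edges are the flips and transfers, reduced words have degree one and the others have degree two. The procedure therefore follows a path from its left end to its right end, and it is undone by following the path backwards.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sort}]
Call a list \emph{unimodal} if it weakly increases and then weakly decreases. Let $m$ be a unimodal rearrangement of $\mu$ that is not weakly decreasing. Let $p$ be the last index with $m_p<m_{p+1}$, and let $q$ be the last index with $m_q>m_p$. Then
\[
m_1\le\cdots\le m_p,\qquad m_{p+1}\ge\cdots\ge m_q>m_p\ge m_{q+1}\ge\cdots\ge m_d.
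\]
Exchanging $m_p$ and $m_q$ gives a list $m'$ that is again unimodal and is lexicographically larger. Repeated exchanges therefore lead from $(\mu_1,\ldots,\mu_d)$ to $(\mu_d,\ldots,\mu_1)$, and it suffices to give a bijection $\Red(w(m))\to\Red(w(m'))$.

Define the list $n$ by $n_p=m_q-1$, $n_q=m_p$, and $n_i=m_i$ otherwise. It satisfies
\[
n_1\le\cdots\le n_p,\qquad n_i>n_p\ \text{ for }p<i<q,\qquad n_p\ge n_q\ge\cdots\ge n_d.
\]
We check the hypotheses of Lemma~\ref{lem:bump} for $v=w(n)$, $z=\bar p$ and $x=\bar q$ by following the insertions of Definition~\ref{def:w}.

(1) The values $\bar i$ with $p<i<q$ are inserted to the right of $z$. Then $\bar q$ is inserted to the left of $z$, and each later value to the left of the previous one. Taking the left half of $v$ into account, the smaller values preceding $z$ are $\ldots,\overline{d+1},\bar d,\ldots,\bar q$, in this order.

(2) Since $n_1\le\cdots\le n_p$, induction on $k\le p$ shows that just after $\bar k$ is inserted, the sequence increases from $\bar k$ onwards. All values inserted after $z$ are smaller than $z$. So the larger values following $z$ in $v$ increase, and we let $y$ be the first of them.

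(3) Exchanging $z$ with $y$ amounts to inserting $z$ one place later, so $\rf zyv=w(m')$. Just after $x$ is inserted, $x$ and $z$ are in positions $n_q+1$ and $n_p+2$, and the values $\bar i$ with $p<i<q$ follow both. Once $x$ and $z$ are exchanged, the right half therefore has $n_q=m_p$ larger values before $\bar p$ and $n_p+1=m_q$ larger values before $\bar q$, and the other counts are unchanged. So $\rf xzv=w(m)$. Both $w(m)$ and $w(m')$ have length $\ell(v)+1$ by Lemma~\ref{lem:inv}.
\end{proof}

\section{Bijection between \texorpdfstring{$\Red(u^\lambda)$ and $\SYT(\lambda)$}{Red(u) and SYT}}\label{sec:standard}
\begin{prop}\label{prop:standard}
For $T\in\SYT(\lambda)$, let $i_n$ be the number of boxes to the left of the entry $n$ in its row. Then $T\mapsto i_1\cdots i_N$ is a bijection $\SYT(\lambda)\to\Red(u^\lambda)$.
\end{prop}
\begin{proof}
In the construction of $u^\lambda$, each negative value is inserted to the left of the earlier ones. So $\bar k$ ends in position $\mu_{d+1-k}+1+(d-k)=\lambda_k$. In the right half, the negative values increase and so do the positive ones. The descents of $u^\lambda$ are therefore the numbers $i=\lambda_k-1$ that are not among $\lambda_1,\ldots,\lambda_d$. For such an $i$, lowering $\lambda_k$ by one gives a strict partition $\lambda'$ (a zero part is dropped), and $u^\lambda s_i=u^{\lambda'}$.

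The descents are the possible last letters of a reduced word for $u^\lambda$, and the corresponding boxes $\lambda\setminus\lambda'$ are the possible places of $N$ in a standard tableau. The claim follows by induction on $N$, starting from the empty shape and the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:balanced}, \ref{prop:sort} and~\ref{prop:standard}, each of the sets $\BS(\lambda)$, $\Red(w^\lambda)$, $\Red(u^\lambda)$, $\SYT(\lambda)$ is in explicit bijection with the next.
\end{proof}

\begin{ex}
Let $B$ be the tableau of Example~\ref{ex:B}. Crossing the labels of Example~\ref{ex:labels} in the order given by $B$ produces the reduced word $201012103$ for $w^\lambda$. The list $\mu$ is sorted by two exchanges,
\[
(0,0,3)\to(0,3,0)\to(3,0,0).
\]
In the words below, the step about to be flipped is underlined. The first exchange has $z=\bar2$ and $x=\bar3$:
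\[
\underline{2}01012103\to1010\underline{1}2103\to10102\underline{2}103\to10102310\underline{3}\to101023104.
\]
The second has $z=\bar1$ and $x=\bar2$:
\begin{align*}
\underline{1}01023104&\to0\underline{0}1023104\to01\underline{1}023104\to0120\underline{2}3104\\
&\to01203\underline{3}104\to01203410\underline{4}\to012034105.
\end{align*}
By Proposition~\ref{prop:standard}, the last word corresponds to
\[
\ytableausetup{boxsize=1.4em}
T=\begin{ytableau}
1&2&3&5&6&9\\
\none&4&7\\
\none&\none&8
\end{ytableau}\,.
\]
This is also the standard tableau assigned to $B$ in the final example of \cite{GGG}.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Billey} S.~Billey, Transition equations for isotropic flag manifolds, \emph{Discrete Math.} 193 (1998), 69--84.
\bibitem{BH} S.~Billey and M.~Haiman, Schubert polynomials for the classical groups, \emph{J. Amer. Math. Soc.} 8 (1995), 443--482.
\bibitem{BHRY} S.~Billey, Z.~Hamaker, A.~Roberts and B.~Young, Coxeter--Knuth graphs and a signed Little map for type B reduced words, \emph{Electron. J. Combin.} 21 (2014); arXiv:1405.4891.
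\bibitem{BL} S.~Billey and T.~K.~Lam, Vexillary elements in the hyperoctahedral group, \emph{J. Algebraic Combin.} 8 (1998), 139--152.
\bibitem{EG} P.~Edelman and C.~Greene, Balanced tableaux, \emph{Adv. Math.} 63 (1987), 42--99.
\bibitem{FGRS} S.~Fomin, C.~Greene, V.~Reiner and M.~Shimozono, Balanced labellings and Schubert polynomials, \emph{European J. Combin.} 18 (1997), 373--389.
\bibitem{GGG} J.~Gao, S.~Gao and Y.~Gao, Balanced shifted tableaux, arXiv:2203.12492; extended abstract in \emph{S\'em. Lothar. Combin.} 89B (2023), Art.~27.
\bibitem{K} W.~Kra\'skiewicz, Reduced decompositions in hyperoctahedral groups, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 309 (1989), 903--907.
\bibitem{LamShim} T.~Lam and M.~Shimozono, A Little bijection for affine Stanley symmetric functions, \emph{S\'em. Lothar. Combin.} 54A (2006).
\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, Schubert polynomials and the Littlewood--Richardson rule, \emph{Lett. Math. Phys.} 10 (1985), 111--124.
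\bibitem{Little} D.~P.~Little, Combinatorial aspects of the Lascoux--Sch\"utzenberger tree, \emph{Adv. Math.} 174 (2003), 236--253.
\bibitem{Stanley} R.~P.~Stanley, On the number of reduced decompositions of elements of Coxeter groups, \emph{European J. Combin.} 5 (1984), 359--372.
\bibitem{Viard1} F.~Viard, A natural generalization of balanced tableaux, arXiv:1407.6217.
\bibitem{Viard2} F.~Viard, A new family of posets generalizing the weak order on some Coxeter groups, arXiv:1508.06141.
\end{thebibliography}
\end{document}
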